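\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{mathtools}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TS}{\mathfrak C}
\newcommand{\Mon}{\mathcal M}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title[Sharp bound for gravitational superradiance]{The sharp bound for the superradiant amplification of gravitational waves by Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 83C57; Secondary 34A40, 34M40, 34L25}


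\begin{abstract}
We prove that, for every subextremal Kerr black hole and every superradiant mode of the gravitational Teukolsky equation, the relative energy gain $Z$ of the scattered wave satisfies
\[
Z<Z_*\bigl(1-e^{(\omega-m\Omega)/T}\bigr),\qquad Z_*=\frac{\cosh^2\pi\delta}{\sinh^2 2\pi}.
\]
Here $\Omega$ and $T$ are the angular velocity and the temperature of the horizon, and $\delta\approx2.051$ is determined by one spheroidal eigenvalue. The constant $Z_*$ lies between $1.376$ and $1.378$ and is the exact supremum of $Z$. This establishes the maximal gain of about $138\%$ found numerically by Teukolsky and Press in 1974. We also prove that only the mode $\ell=m=2$ can gain $100\%$ or more. The gain is expressed through a real equation on the half-line, which is then estimated by a maximum principle in one range of parameters and through its monodromy in the other.
\end{abstract}

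\maketitle

\section{Introduction}

A wave of frequency $\omega$ and azimuthal number $m$ that is scattered by a black hole of angular velocity $\Omega$ comes back with more energy than it had when $0<\omega<m\Omega$. This effect, known as superradiance, has a large literature (see \cite{BCP} and the references therein). For gravitational waves on the Kerr metric, Starobinskii and Churilov \cite{SC} computed the gain by matched asymptotic expansions in limiting regimes, and Teukolsky and Press \cite{TP} found by numerical integration a maximum of about $138\%$. This figure is the one quoted since then as the maximal amplification \cite{BCP}. A recent computation gives $125\%$, $133\%$ and $136\%$ for $1-a/M=10^{-4}$, $10^{-5}$ and $10^{-6}$ \cite[Section 4.5]{CJ}.

The rigorous results are considerably weaker. For scalar waves, Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS} showed that the gain is bounded by a constant depending on the black hole, and mode-dependent bounds were given in \cite{BNV}. For gravitational waves, the gain of each mode is finite by mode stability on the real axis \cite{AMPW}. Teixeira da Costa \cite{TdC} bounded it uniformly in the rotation parameter $a$ on compact sets of frequency parameters that avoid $\omega=0$ and $\omega=m\Omega$. The estimates of Shlapentokh-Rothman and Teixeira da Costa \cite{STdC} are uniform in the frequency parameters, but their constants are unspecified and depend on $a$. None of these results controls the limit $a\to M$, $\omega\to m\Omega$, where the largest gain is observed.

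In this paper we determine the supremum of the gain over all subextremal black holes, frequencies and multipoles. We take the mass to be $M=1$. By the symmetries $(a,m)\mapsto(-a,-m)$ and $(\omega,m)\mapsto(-\omega,-m)$, we may assume $0\le a<1$ and $\omega>0$. Put
\begin{gather*}
r_\pm=1\pm\sqrt{1-a^2},\qquad d=r_+-r_-,\qquad \Omega=\frac{a}{2r_+},\qquad T=\frac{d}{8\pi r_+},\\
\gamma=a\omega,\qquad \xi=\frac{\omega-m\Omega}{2\pi T}.
\end{gather*}
For $m\in\mathbb Z$, let $\Lambda=\Lambda_{\ell m}(\gamma)$, $\ell\ge\max(2,|m|)$, be the eigenvalues, in increasing order, of the spin-weighted spheroidal operator
\[
H(\gamma)=-\frac{d}{dx}(1-x^2)\frac{d}{dx}+\frac{m^2+4-4mx}{1-x^2}+\gamma^2(1-x^2)-4\gamma x-2m\gamma
\]
on $(-1,1)$, with bounded eigenfunctions. Thus $\Lambda_{\ell m}(0)=\ell(\ell+1)$. The radial Teukolsky equation \cite{Teu} of spin weight $-2$ is
\begin{equation}\label{eq:teuk}
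\Delta^2\bigl(\Delta^{-1}R'\bigr)'+\Bigl(\frac{K^2+4i(r-1)K}{\Delta}-8i\omega r-\Lambda+2\Bigr)R=0,\qquad r>r_+,
\end{equation}
where $\Delta=(r-r_+)(r-r_-)$ and $K=(r^2+a^2)\omega-am$. With $dr_*/dr=(r^2+a^2)/\Delta$, the scattering solution is fixed by $R\sim\Delta^2e^{-i(\omega-m\Omega)r_*}$ as $r\to r_+$. We write $R=B_{\rm in}R_{\rm in}+B_{\rm out}R_{\rm out}$, where $R_{\rm in}$ and $R_{\rm out}$ are the solutions whose asymptotic series at infinity begin with $r^{-1}e^{-i\omega r_*}$ and $r^3e^{i\omega r_*}$. The Teukolsky--Starobinsky constant can be written as
\begin{equation}\label{eq:TS}
\begin{gathered}
\TS=N^2+4\alpha(\Lambda-2)^2+96\gamma^2(\Lambda-2)+144\omega^2,\\
\alpha=4\gamma(m-\gamma),\qquad N=\Lambda(\Lambda-2)+3\alpha .
\end{gathered}
\end{equation}

We need two known facts. First, $B_{\rm in}\ne0$; see \cite{AMPW} and \cite[Theorem 1.1]{TdC}. Second, the energy identity
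\begin{equation}\label{eq:energy}
|B_{\rm in}|^2-\frac{\TS}{(2\omega)^8}|B_{\rm out}|^2=\Bigl(\frac{d}{2\omega}\Bigr)^5\xi(\xi^2+1)(\xi^2+4)
\end{equation}
holds; see \cite{TP} and also \cite[Section 2]{TdC}. Up to a common factor, its three terms are the incident, reflected and absorbed fluxes. The \emph{gain}, or amplification factor, is therefore
\[
Z=Z_{\ell m}(a,\omega)=\frac{\TS\,|B_{\rm out}|^2}{(2\omega)^8|B_{\rm in}|^2}-1,
\]
and it is positive exactly for the \emph{superradiant} modes, those with $\xi<0$. Finally, set
\[
\Lambda_*=\Lambda_{22}(1),\qquad \delta=\sqrt{15/4-\Lambda_*},\qquad Z_*=\frac{\cosh^2\pi\delta}{\sinh^22\pi}.
\]
We can now state our two main results.

\begin{theorem}[Maximal gain]\label{thm:main}
Let $0<a<1$. Then every superradiant mode satisfies
\begin{equation}\label{eq:main}
Z_{\ell m}(a,\omega)<Z_*\bigl(1-e^{2\pi\xi}\bigr).
\end{equation}
The constant cannot be lowered, even if the factor $1-e^{2\pi\xi}$ is dropped:
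\begin{equation}\label{eq:sup}
\sup_{a,\omega,\ell,m}Z_{\ell m}(a,\omega)=Z_*,\qquad 1.376<Z_*<1.378 .
\end{equation}
\end{theorem}

\begin{theorem}[The other multipoles]\label{thm:other}
Let $0<a<1$. Then every superradiant mode with $(\ell,m)\ne(2,2)$ satisfies
\[
Z_{\ell m}(a,\omega)<1-e^{2\pi\xi}.
\]
\end{theorem}

The number $Z_*$ is the peak value of the oscillating expression that the matched expansions of \cite{SC} give for $\ell=m=2$ near the threshold $\omega=m\Omega$ of an extremal black hole. Our contribution is the proof that this value is never reached or exceeded, and that it is approached by the true gain. The numerical steps are few and can be checked by hand.

Two of our tools have a history. The passage to a real equation in Section \ref{sec:real} is an integral transform of the kind introduced by Whiting \cite{Whi}. It reflects the parameter symmetry of the Teukolsky equation found in \cite{AGH,Hat} and proved for the point spectrum in \cite{CTdC}. We apply it to the reflected amplitude instead of the incident one. Exact expressions for scattering coefficients through monodromy data appear in \cite{CLMR,CN,BILT}. The relation derived in Section \ref{sec:mono} belongs to that circle of ideas, and we use it to obtain an inequality.

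Section \ref{sec:prelim} contains bounds for the parameters and for the angular eigenvalues. In Section \ref{sec:real} we express $Z$ through one positive number $\varrho$. We bound $\varrho$ from below in Section \ref{sec:product} when $\Lambda+1/4\ge4\omega^2$, and in Section \ref{sec:mono} otherwise. Section \ref{sec:sharp} proves \eqref{eq:sup}, and Section \ref{sec:cons} gives consequences for nearly optimal modes, wave packets and graviton emission.

\section{Preliminaries}\label{sec:prelim}

From now on the mode is superradiant, so that $m\ge1$ and $0<\gamma<\omega<m/2$. In particular $\alpha>0$, and $\TS>0$ by \eqref{eq:energy}. We use the abbreviations
\begin{gather*}
k=\omega d,\qquad c=4m\gamma-8\omega^2,\qquad b=4\gamma(m-2\gamma),\qquad \eta=\frac{c}{2k},\\
L=\Lambda+\frac14,\qquad t=\frac m2-\omega,\qquad j=e^{2\pi\xi},\qquad h=e^{-2\pi\eta}.
\end{gather*}
Note that $k^2=4(\omega^2-\gamma^2)$, so that $b=c+2k^2$ and $\alpha=4\omega^2+c+k^2$.

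\begin{lemma}\label{lem:param}
We have $\eta=2\omega-\xi$, $j=he^{4\pi\omega}<1$, and
\[
c>4k\omega,\qquad 4k^2\le b\le m^2/2,\qquad c+k^2\le8\omega t .
\]
\end{lemma}

\begin{proof}
Since $r_+=1+d/2$, we have $2k\xi=8\omega r_+(\omega-m\Omega)=4k\omega-c$. This gives the two identities and $c>4k\omega$. As $k<2\omega$, it follows that $c>2k^2$, hence $b>4k^2$. The maximum of $4\gamma(m-2\gamma)$ is $m^2/2$. Lastly, $8\omega t-c=4m(\omega-\gamma)\ge4(\omega+\gamma)(\omega-\gamma)=k^2$.
\end{proof}

\begin{lemma}\label{lem:angular}
Let $0\le\gamma\le m/2$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} If $m=1$, then $\Lambda\ge6-10\gamma/3$. If $m=2$ and $\ell\ge3$, then $\Lambda\ge12-8\gamma$.
\item\label{A2} If $m\ge3$, then
\[
\Lambda\ge m(m+1)-\Bigl(2m+\frac8{m+1}\Bigr)\gamma\ge\max(m,4)\,(m-2\gamma).
\]
\item\label{A3} We have $-0.4565<\Lambda_*<-0.456$. Hence $2.0508<\delta<2.051$ and $1.376<Z_*<1.378$.
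\item\label{A4} If $m=2$, then $\Lambda\ge\Lambda_*+6(1-\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Barta's principle \cite{Bar}: if $f>0$ belongs to the domain of $H$, then the lowest eigenvalue lies between $\inf Hf/f$ and $\sup Hf/f$. This follows by pairing $Hf$ with the positive ground state. Take
\[
f=(1-x)^{|m-2|/2}(1+x)^{(m+2)/2}\exp\int p\,dx
\]
with a polynomial $p$. For $m\ge2$,
\begin{equation}\label{eq:barta}
\frac{Hf}{f}=m(m+1)+(1-x^2)(\gamma^2-p'-p^2)-\bigl(4-2(m+1)x\bigr)p-4\gamma x-2m\gamma .
\end{equation}
For $m=1$ the same formula holds with $6$ in place of $m(m+1)$ and $2-6x$ in place of $4-2(m+1)x$. The choice $p=2\gamma/3$ gives the first part of \ref{A1}. The second part follows from $H(\gamma)\ge H(0)-8\gamma$. The choice $p=2\gamma/(m+1)$ gives the first inequality in \ref{A2}. For $m\ge3$ the resulting bound is at least $(m+\frac4{m+1})(m-2\gamma)$, which gives the second.

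For \ref{A3}, take $m=2$, $\gamma=1$ and
\[
p=0.71928+0.0619x-0.01047x^2+0.00125x^3-0.00005x^4 .
\]
Then \eqref{eq:barta} is a polynomial which, with an error below $5\cdot10^{-6}$ on $[-1,1]$, equals
\[
-0.456384+10^{-6}\bigl(-27x+24x^2-15x^3+27x^4+34x^5+190x^6-32x^7+3x^8\bigr).
\]
The bracket lies between $-108$ and $352$. This proves the bounds for $\Lambda_*$, and those for $\delta$ and $Z_*$ follow.

For \ref{A4}, write $H(\gamma)=\gamma^2H(1)+(1-\gamma^2)\widetilde H$, where $\widetilde H=H(0)-4\tilde\gamma(1+x)$ and $\tilde\gamma=\gamma/(1+\gamma)$. Barta's principle with $p=2\tilde\gamma/3$ gives $\widetilde H\ge6-20\tilde\gamma/3-4\tilde\gamma^2/9$. Since $\gamma^2/(1+\gamma)\le1/2$, we obtain
\[
\Lambda\ge\Lambda_*+(1-\gamma)\Bigl((6-\Lambda_*)(1+\gamma)-\frac{20}3\gamma-\frac29\Bigr).
\]
The last factor exceeds $6$ on $[0,1]$, because $6-\Lambda_*>6.45$.
\end{proof}

\section{A real equation on the half-line}\label{sec:real}

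Let $D=y(1+y)$ and consider
\begin{equation}\label{eq:dual}
(Dv')'+qv=0,\qquad q(y)=\frac{4\omega^2y}{1+y}+cy+k^2D-\Lambda-\frac4y .
\end{equation}
The points $0$ and $-1$ are regular singular, with exponents $\pm2$ and $\pm2i\omega$. We reserve the letter $v$ for the solution with $v\sim y^2$ at $0$; it is real for $y>0$. By the standard theory of irregular singularities \cite[Chapter 7]{Olv}, there are solutions
\begin{equation}\label{eq:vpm}
v_\pm(y)=y^{-1\pm i\eta}e^{\pm iky}\bigl(1+\mathcal O(1/y)\bigr),\qquad y\to\infty,\quad -\pi<\pm\arg y<2\pi .
\end{equation}
These estimates are uniform in closed subsectors and may be differentiated. On $y>0$ we have $v_-=\overline{v_+}$. The Wronskian $[f,g]=D(fg'-f'g)$ of two solutions is constant, and $[v_-,v_+]=2ik$. Define $F\ne0$ and $\varrho>0$ by
\begin{equation}\label{eq:rho}
v=Fv_++\overline Fv_-,\qquad \varrho=\frac{\pi}{144}\,\TS\,k|F|^2 .
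\end{equation}

\begin{lemma}\label{lem:formula}
We have
\begin{equation}\label{eq:formula}
\frac{Z}{1+Z}=\frac{1-j}{\varrho},\qquad\text{that is,}\qquad Z=\frac{1-j}{\varrho-1+j}.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=r_++dz$ and $R=\Delta^2\exp(-i\int K\Delta^{-1}dr)\,u(z)$, with a real primitive. Then \eqref{eq:teuk} becomes
\begin{equation}\label{eq:u}
\begin{split}
z(1+z)u''&+\bigl(3+6z-i\xi-i(4\omega+2k)z-2ikz^2\bigr)u'\\
&-\bigl(5i(2\omega+k+2kz)+\Lambda-6\bigr)u=0 .
\end{split}
\end{equation}
The scattering solution corresponds to a solution $u_0$ that is analytic at $0$, with $|u_0(0)|=1$. As $z\to\infty$, we have $u_0=\mathcal O(1/z)$ and $z|u_0'|\to2k|B_{\rm out}|/d$.

By \eqref{eq:dual}, the function $w=y^2(1+y)^{-2i\omega}e^{-iky}v$ satisfies
\begin{equation}\label{eq:w}
\begin{split}
Dw''&+\bigl(-3-2y+4i\omega y+2ikD\bigr)w'\\
&-\bigl(2k(i+\xi)y+3i(2\omega+k)+\Lambda-2\bigr)w=0 .
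\end{split}
\end{equation}
We have $w\sim y^4$ at $0$. On the ray $y=-i\sigma$, $\sigma>0$, \eqref{eq:vpm} and $\eta=2\omega-\xi$ give $w=Fy^{1-i\xi}+\mathcal O(1)$. Define
\[
u_1(z)=\int_0^\infty e^{-2kz\sigma}w(-i\sigma)\,d\sigma,\qquad z>0 .
\]
Under this transform, $d/dz$ corresponds to multiplication by $-2iky$, and multiplication by $z$ corresponds to $(2ik)^{-1}d/dy$. There are no boundary terms, since $w=\mathcal O(y^4)$ at $0$. These rules turn \eqref{eq:u} into \eqref{eq:w}, so $u_1$ solves \eqref{eq:u}.

The behavior of $w$ at $0$ gives $|u_1|\sim24(2kz)^{-5}$ and $u_1'=\mathcal O(z^{-6})$ as $z\to\infty$. Its behavior at infinity gives, as $z\to0$,
\[
u_1=\mathcal O(z^{-2}),\qquad z^3|u_1'|\to(2k)^{-2}e^{-\pi\xi/2}|F|\,|\Gamma(3-i\xi)| .
\]
By Abel's formula, $z^3(1+z)^3|u_0u_1'-u_0'u_1|$ is constant on $(0,\infty)$. Equating its two limits, we find
\[
|B_{\rm out}|=\frac{d\,(2k)^2}{24}\,e^{-\pi\xi/2}|F|\,|\Gamma(3-i\xi)| .
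\]
Now $|\Gamma(3-i\xi)|^2=\pi\xi(\xi^2+1)(\xi^2+4)/\sinh\pi\xi$. Hence \eqref{eq:energy} yields
\[
\frac Z{1+Z}=-\frac{d^5(2\omega)^3\xi(\xi^2+1)(\xi^2+4)}{\TS\,|B_{\rm out}|^2}=-\frac{288\,e^{\pi\xi}\sinh\pi\xi}{\pi\TS\,k|F|^2}=\frac{1-j}{\varrho}.\qedhere
\]
\end{proof}

By \eqref{eq:formula}, inequality \eqref{eq:main} and Theorem \ref{thm:other} will follow once we show that
\begin{equation}\label{eq:goal}
\varrho-1+j>\begin{cases}1/Z_*,&(\ell,m)=(2,2),\\ 1,&(\ell,m)\ne(2,2).\end{cases}
\end{equation}

\section{The product of the canonical solutions}\label{sec:product}

In this section we prove \eqref{eq:goal} when $L\ge4\omega^2$, in the following stronger form.

\begin{proposition}\label{prop:barrier}
If $L\ge4\omega^2$, then $\varrho>9/5$. If moreover $(\ell,m)\ne(2,2)$, then $\varrho>2$.
\end{proposition}

The functions $\psi=y^{1/2}v$ and $\psi_\pm=y^{1/2}v_\pm$ solve
\begin{equation}\label{eq:psi}
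\bigl((1+y)\psi'\bigr)'+Q\psi=0,\qquad Q=\frac{4\omega^2}{1+y}+c+k^2(1+y)-\frac Ly-\frac{15}{4y^2}.
\end{equation}
A dot will denote $(1+y)\,d/dy$. The sign of the logarithmic derivative of the product $\psi_+\psi_-$ allows us to estimate $\varrho$ from the values of $\psi$ and $\dot\psi$ at a single point.

\begin{lemma}\label{lem:product}
Let $L\ge4\omega^2$. Then $(\psi_+\psi_-)'<0$ on $(0,\infty)$. Consequently,
\begin{equation}\label{eq:point}
\varrho\ge\frac{\pi\TS}{288}\,\psi(y_0)\dot\psi(y_0)
\end{equation}
at every $y_0>0$ where $\psi$ and $\dot\psi$ are positive.
\end{lemma}

\begin{proof}
On the half-line $y=y_0+i\sigma$, $\sigma\ge0$, the function $f(\sigma)=\psi_+(y)$ decays exponentially and solves $-((1+y)f_\sigma)_\sigma+Qf=0$. Multiply by $\bar f$, integrate, and take imaginary parts:
\[
\Re\bigl(\overline{\psi_+}\,\dot\psi_+\bigr)(y_0)=-\int_0^\infty\bigl(\sigma|f_\sigma|^2+\Im Q\,|f|^2\bigr)\,d\sigma .
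\]
The right-hand side is negative, because $|1+y|>|y|$ and
\[
\Im Q=\sigma\Bigl(k^2+\frac{L}{|y|^2}-\frac{4\omega^2}{|1+y|^2}+\frac{15y_0}{2|y|^4}\Bigr)>0 .
\]
This proves the first assertion. At $y_0$, write $g=\dot\psi/\psi>0$ and $\dot\psi_+/\psi_+=g_1+ig_2$. Then $g_1<0$, and $g_2=k/|\psi_+|^2$ because $[v_-,v_+]=2ik$. Since $[v,v_+]=2ik\overline F$,
\[
4k^2|F|^2=\psi^2|\psi_+|^2\bigl((g-g_1)^2+g_2^2\bigr)\ge2gg_2\,\psi^2|\psi_+|^2=2k\psi\dot\psi .
\]
By \eqref{eq:rho}, this is \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Equation \eqref{eq:psi} reads $\ddot\psi=U\psi$ with $U=-(1+y)Q$. From $L\ge4\omega^2$ and $c=b-2k^2$ we get
\[
U\ge\frac{15(1+y)}{4y^2}+\frac Ly-b(1+y)+k^2(1-y^2).
\]
We compare $\psi$ with $\chi=y^{5/2}(1+y)^{n+p-5/2}e^{-py}$, where $n$ and $p$ are constants. We have $\dot\chi/\chi=5/(2y)+n-py$ and
\[
\frac{\ddot\chi}{\chi}=\frac{15(1+y)}{4y^2}+\frac{5n-25/4}{y}+n^2-6p-p(1+2n)y+p^2y^2 .
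\]
Suppose that $\ddot\chi\le U\chi$ on $(0,y_0]$ and $\dot\chi(y_0)>0$. The function $\chi\dot\psi-\psi\dot\chi$ vanishes at $0$ and is nondecreasing as long as $\psi>0$. Thus $\psi/\chi$, which tends to $1$ at $0$, is nondecreasing on $(0,y_0]$. Hence $\psi\ge\chi$ and $\dot\psi\ge\dot\chi$ at $y_0$, and \eqref{eq:point} shows that
\begin{equation}\label{eq:thresholds}
\TS\,\chi\dot\chi(y_0)\ge166\ \Longrightarrow\ \varrho>\tfrac95,\qquad
\TS\,\chi\dot\chi(y_0)\ge184\ \Longrightarrow\ \varrho>2 .
\end{equation}
We use the parameters in Table \ref{tab:comp}. In each case we check the differential inequality and then bound $\TS$ by means of
\begin{equation}\label{eq:TSlower}
\TS\ge N^2+48\gamma^2(2\Lambda-1),
\end{equation}
which follows from \eqref{eq:TS}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccl}
\toprule
 & $n$ & $p$ & $y_0$ & $\chi\dot\chi(y_0)$\\
\midrule
$m\le2$ & $8/5$ & $4/5$ & $3/2$ & $>1.18$\\
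$m=3$ & $2$ & $3/2$ & $1$ & $>0.59$\\
$m\ge4$ & $2$ & $3/2$ & $1/2$ & $>0.098$\\
\bottomrule
\end{tabular}
\medskip
\caption{Parameters of the comparison function $\chi$.}
\label{tab:comp}
\end{table}

\emph{The case $m\le2$.} By Lemma \ref{lem:param}, $b\le2$ and $k^2\le1/2$. Also $\Lambda\ge3/2$. This follows from $L\ge4\gamma^2$ if $\gamma\ge2/3$, and from \ref{A1} and \ref{A4} otherwise. Therefore
\[
U-\ddot\chi/\chi\ge0.24+1.36y-0.64y^2+k^2(1-y^2).
\]
This is positive on $(0,1]$, and on $[1,3/2]$ it is at least $0.74+1.36y-1.14y^2>0$.

If $m=1$, then \ref{A1} gives $N\ge24-64\gamma/3-8\gamma^2/9>13$. If $m=2$ and $\ell\ge3$, it gives $N\ge120-152\gamma+52\gamma^2\ge20$. In both cases $\TS\ge169$, and so $\varrho>2$.

Let $\ell=m=2$. By \eqref{eq:TSlower},
\[
\TS\ge20N-100+48\gamma^2(2\Lambda-1),
\]
and the right-hand side increases with $\Lambda\ge1$. If $\gamma\ge2/3$, then $\Lambda\ge3/2$ and $\alpha\ge32/9$ give $\TS\ge141$. If $\gamma\le2/3$, then $\Lambda\ge11/2-6\gamma$ by \ref{A4}, and so $\TS\ge285-600\gamma+960\gamma^2-576\gamma^3$. This cubic is decreasing and equals $141$ at $\gamma=2/3$. Since $141\cdot1.18>166$, we get $\varrho>9/5$.

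\emph{The case $m\ge3$.} Now $L\ge4$, by $L\ge4\gamma^2$ if $\gamma\ge1$ and by \ref{A2} otherwise. We claim that
\begin{equation}\label{eq:claim}
L/y-b(1+y)\ge4/y-5(1+y),\qquad 0<y\le y_0 .
\end{equation}
For $m=3$ this holds because $b\le9/2$. For $m\ge4$ we have $b\le5L/4$. Indeed, $b\le5\gamma^2$ if $\gamma\ge4m/13$, and otherwise $b\le\frac54m(m-2\gamma)\le\frac54\Lambda$ by \ref{A2}. As $1/y-\frac54(1+y)>0$ on $(0,1/2]$, \eqref{eq:claim} follows. Hence
\[
U-\ddot\chi/\chi\ge\frac1{4y}+\frac52y-\frac94y^2>0,\qquad 0<y\le y_0 .
\]

Let $m=3$. If $\gamma\le3/4$, then $\Lambda\ge6$ by \ref{A2}; otherwise $\alpha\ge27/4$. In both cases $N\ge20$. Let $m\ge4$. If $\gamma\le5/4$, then $\Lambda\ge8$ by the first bound in \ref{A2}; otherwise $\Lambda\ge4\gamma^2-1/4\ge6$ and $\alpha\ge10$. In both cases $N\ge48$. Since $20^2\cdot0.59$ and $48^2\cdot0.098$ exceed $184$, \eqref{eq:thresholds} and \eqref{eq:TSlower} give $\varrho>2$.
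\end{proof}

\section{The trace of the monodromy}\label{sec:mono}

The range $L<4\omega^2$ contains the nearly optimal modes, so it requires an estimate that loses nothing in the limit. Let $\Mon$ be the operator that continues solutions of \eqref{eq:dual} from the positive axis once counterclockwise around both $0$ and $-1$. Put
\[
\tau=-\tfrac12\tr\Mon,\qquad C=\cosh4\pi\omega,\qquad e_+=Fv_+,\qquad e_-=\overline Fv_- .
\]

\begin{lemma}\label{lem:mono}
The number $\tau$ is real, and $\Mon e_+=he_++\beta e_-$ with $|\beta|^2=1+2\tau h+h^2$. Moreover, $C+\tau>0$ and
\begin{equation}\label{eq:mono}
\frac1\varrho=\frac{\tau+h-\Re\beta}{C+\tau}.
\end{equation}
\end{lemma}

\begin{proof}
On the ray $\arg y=-\pi/2$ the solution $v_+$ is dominant, and $v_+(ye^{2\pi i})\sim hv_+(y)$ by \eqref{eq:vpm}. Hence $\Mon e_+=he_++\beta e_-$ for some $\beta$. Complex conjugation reverses the loop, so $\Mon^{-1}e_-=he_-+\bar\beta e_+$. Since $\Mon$ preserves the Wronskian, $\det\Mon=1$. It follows that, in the basis $(e_+,e_-)$,
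\[
\Mon=\begin{pmatrix}h&-\bar\beta\\ \beta&-2\tau-h\end{pmatrix},\qquad |\beta|^2=1+2\tau h+h^2 .
\]
In particular, $\tau$ is real.

Next we compute the monodromy $\Mon_0$ around $0$. We have $q=-4/y-\Lambda+\alpha y-4\gamma^2y^2+4\omega^2y^3+\mathcal O(y^4)$. For the Frobenius solution $\hat v=\sum_{n\ge-2}f_ny^n+g\,v\log y$ with $f_{-2}=1$, we find successively
\begin{gather*}
f_{-1}=\frac{2-\Lambda}3,\qquad f_0=\frac N{12},\qquad f_1=\frac{-\Lambda f_0+\alpha f_{-1}-4\gamma^2}{3},\\
-4g=(2-\Lambda)f_1+\alpha f_0-4\gamma^2f_{-1}+4\omega^2=\frac{\TS}{36}.
\end{gather*}
Since $[v,\hat v]=-4$, every solution $f$ satisfies $\Mon_0f=f+(2\pi i\TS/576)[v,f]\,v$. By \eqref{eq:rho}, this means $\Mon_0^{-1}e_\pm=e_\pm\pm\varrho(e_++e_-)$. The operator $\Mon\Mon_0^{-1}$ is conjugate to the local monodromy at $-1$, whose trace is $2C$. Computing the trace from the matrices, we obtain
\begin{equation}\label{eq:trace}
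C+\tau=\varrho\,(\tau+h-\Re\beta).
\end{equation}

It remains to find the sign of $C+\tau$. Use \eqref{eq:formula} and \eqref{eq:trace}, and then substitute $2C=j/h+h/j$ and $2h\tau=|\beta|^2-1-h^2$. The result is a perfect square:
\[
\frac{C+\tau}{1+Z}=C+\tau-(1-j)(\tau+h-\Re\beta)=\frac{j}{2h}\Bigl|\beta+\frac{h(1-j)}{j}\Bigr|^2\ge0 .
\]
If $C+\tau=0$, then $\tau+h=\Re\beta$ by \eqref{eq:trace}. This gives $(\tau+h)^2\le|\beta|^2$, that is, $\tau^2\le1$, which contradicts $C>1$.
\end{proof}

Lemma \ref{lem:mono} reduces the problem to an upper bound for $\tau$. We obtain one by integrating along a suitable ellipse.

\begin{lemma}\label{lem:ellipse}
Suppose that $\omega\ge2/3$ and $c\le8+8\omega^2$. Let $\mu>0$ and $\varepsilon=\mu^2-4\omega^2$ satisfy $|\varepsilon|\le1/4$ and
\begin{equation}\label{eq:star}
4\omega t\,(4-\varepsilon+\omega t)\le\mu^2(\varepsilon+L).
\end{equation}
Then $|\tau|\le\cosh2\pi\mu$, and
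\begin{equation}\label{eq:rholower}
(1+h)\varrho\ge1+\frac{\sinh^22\pi\omega}{\cosh^2\pi\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Put $1+2y=\cosh x$. If $f$ solves \eqref{eq:dual}, then $\phi=(\sinh x)^{1/2}f$ solves
\begin{equation}\label{eq:V}
\phi_{xx}+V\phi=0,\qquad V=4\omega^2-L+cy+k^2D-\frac{4-1/16}{y}-\frac{4\omega^2+1/16}{1+y}.
\end{equation}
Let $S=4+4\omega^2$ and $s=c/(16S)\le1/8$. We let $\zeta=e^x=s^{-1/2}e^{i\theta}$, $0\le\theta\le2\pi$, so that $y$ describes an ellipse with foci $0$ and $-1$. Along it $\phi_{\theta\theta}=V\phi$. The factor $(\sinh x)^{1/2}$ changes sign after one turn, so the period map of this equation has trace $2\tau$ and determinant $1$.

We have $y=(\zeta-2+\zeta^{-1})/4$, $D=(\zeta^2-2+\zeta^{-2})/16$, and
\[
\frac1y=4\sum_{n\ge1}n\zeta^{-n},\qquad \frac1{1+y}=4\sum_{n\ge1}(-1)^{n-1}n\zeta^{-n}.
\]
Hence $V=\sum_{n\le2}V_n\zeta^n$, where, using $k^2\le S$,
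\begin{gather*}
V_2=\frac{k^2}{16},\qquad V_1=\frac c4,\qquad V_0=4\omega^2-L-\frac c2-\frac{k^2}8,\qquad V_{-1}=-4S(1-s),\\
|V_{-2}|\le\frac{129}{16}S,\qquad |V_{-n}|\le4nS\quad(n\ge3).
\end{gather*}
Let $\Sigma=\sum_{n\ne0}V_n^2s^{-n}$ be the mean of $|V-V_0|^2$ over $\theta$. As $\sum_{n\ge3}n^28^{2-n}<3/2$,
\[
\Sigma\le\frac{k^4S^2}{c^2}+2cS+c^2\Bigl(-\frac18+\frac1{128}+\frac{129^2}{256^2}+\frac3{32}\Bigr)\le\frac{k^4S^2}{c^2}+2cS+\frac{c^2}4 .
\]
Since $c>4k\omega$, the first term is at most $k^2(\omega^2+2+\omega^{-2})\le\mu^2k^2/2+6k^2$. Using $S-\mu^2=4-\varepsilon\ge3$, then $c+k^2\le8\omega t$, and finally \eqref{eq:star}, we get
\begin{align*}
\Sigma-2\mu^2c-\tfrac12\mu^2k^2&\le2(4-\varepsilon)(c+k^2)+c^2/4\\
&\le16\omega t\,(4-\varepsilon+\omega t)\le4\mu^2(\varepsilon+L).
\end{align*}
In other words, $\Sigma\le4\mu^2(\mu^2-V_0)$.

Set $G=2\mu^2-V_0>0$. The mean of $|G+V|^2$ is $4\mu^4+\Sigma\le4\mu^2G$. The quantity $E=G|\phi|^2+|\phi_\theta|^2$ satisfies
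\[
E_\theta=2\Re\bigl((G+V)\phi\,\overline{\phi_\theta}\bigr)\le G^{-1/2}|G+V|\,E .
\]
By the Cauchy--Schwarz inequality, $E(2\pi)\le e^{4\pi\mu}E(0)$. Both eigenvalues of the period map thus have modulus at most $e^{2\pi\mu}$. Their product is $1$, so $|\tau|\le\tau_0\coloneqq\cosh2\pi\mu$.

We now apply Lemma \ref{lem:mono}. If $\tau\ge1$, then $|\beta|\le1+\tau h$, and so $1/\varrho\le(1+h)(\tau+1)/(C+\tau)$. If $-C<\tau<1$, then $|\beta|\le1+h$, and
\[
\frac1\varrho\le\frac{\tau+1+2h}{C+\tau}\le\frac{2(1+h)}{C+1},
\]
because $C>3>1+2h$. In both cases $1/\varrho\le(1+h)(\tau_0+1)/(C+\tau_0)$, which is \eqref{eq:rholower}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of Theorem \ref{thm:other}]
We have to prove \eqref{eq:goal}. By Proposition \ref{prop:barrier} and $1/Z_*<4/5$, we may assume $L<4\omega^2$. By \ref{A1}, this leaves only $m\ge3$ and $\ell=m=2$. We shall see that $\omega>2/3$ in both cases, so that $j>2h$. It is then enough to show that
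\begin{equation}\label{eq:goal2}
(1+h)\varrho\ge1+1/Z_1,
\end{equation}
with $Z_1=1$ in the first case and $Z_1=Z_*$ in the second. Indeed, \eqref{eq:goal2} gives $\varrho>(1-h)(1+1/Z_1)\ge1+1/Z_1-2h$, hence $\varrho-1+j>1/Z_1$.

\emph{The case $m\ge3$.} By \ref{A2} and $\gamma<\omega$, we have $\Lambda\ge8t$ and $\Lambda\ge2mt\ge4t^2$. If $\omega\le1$, then $\Lambda\ge4\ge4\omega^2$, which is excluded. So $\omega>1$. Also $c\le8\omega t\le4mt\le2\Lambda<8\omega^2$. Take $\varepsilon=-1/4$. Then \eqref{eq:star} holds, since
\[
17\omega t+4\omega^2t^2\le\Bigl(\frac{17}8\omega+\omega^2\Bigr)\Lambda\le\Bigl(4\omega^2-\frac14\Bigr)\Lambda .
\]
Here $5\omega/\pi<\mu<2\omega-1/(16\omega)$, so that $e^{2\pi\omega}-e^{\pi\mu}\ge\pi e^{5\omega}/(16\omega)>2$. Hence $\sinh2\pi\omega>\cosh\pi\mu$, and \eqref{eq:rholower} gives \eqref{eq:goal2}.

\emph{The case $\ell=m=2$.} Now $t=1-\omega$ and $c\le2$. By \ref{A3} and \ref{A4},
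\[
4\omega^2>L\ge4-\delta^2+6t>5.79-6\omega ,
\]
which forces $\omega>2/3$. Let $\nu_*=\delta-2\in(0.05,0.051)$, and choose
\[
\mu=2\omega+\nu,\qquad \nu=\nu_*-t/200 .
\]
Then $\nu>0.048$, so $\varepsilon=4\omega\nu+\nu^2$ lies between $0.19\,\omega$ and $1/4$. Moreover,
\[
\delta^2-4-\varepsilon=\Bigl(4\nu_*+\frac{4\omega+\nu_*+\nu}{200}\Bigr)t\le\frac t4 ,
\]
and hence $\varepsilon+L\ge23t/4$. Condition \eqref{eq:star} therefore follows from
\[
16\,(4+0.81\omega-\omega^2)\le23\,(4\omega+0.19).
\]
This is the inequality $16\omega^2+79.04\,\omega\ge59.63$, which holds for $\omega\ge2/3$. Thus \eqref{eq:rholower} gives
\begin{equation}\label{eq:Phi}
(1+h)\varrho\ge1+\frac1{\Phi(\omega)},\qquad \Phi(\omega)=\frac{\cosh^2\bigl(\pi\delta-2.005\,\pi(1-\omega)\bigr)}{\sinh^22\pi\omega}.
\end{equation}
On $[2/3,1]$ we have $\pi\mu>2\pi\omega>4$, and so
\[
\Phi'/\Phi\ge2\pi\,(2.005\tanh4-2\coth4)>0 .
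\]
Therefore $\Phi(\omega)<\Phi(1)=Z_*$, and \eqref{eq:goal2} follows.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We approach the point $a=\omega=1$ with $\ell=m=2$ along curves on which $\eta$ is constant. Along such a curve the phase of $\beta$ in \eqref{eq:mono} returns infinitely often to its most favorable value.

\begin{proof}[Proof of \eqref{eq:sup}]
In view of \eqref{eq:main} and \ref{A3}, we only need to show that $\sup Z\ge Z_*$. Fix $\eta>2$ and, for $a$ close to $1$, put
\[
\omega=a-\frac\eta2\sqrt{1-a^2}.
\]
Then $c=2\eta k$ and $\xi=2\omega-\eta<0$. As $a\to1$, we have $\omega\to1$, $c\to0$ and $\Lambda\to\Lambda_*$. In the variable $Y=cy$, equation \eqref{eq:dual} becomes
\begin{equation}\label{eq:scaled}
\bigl(Y(c+Y)v_Y\bigr)_Y+\Bigl(\frac{4\omega^2Y}{c+Y}+Y+\frac{Y(c+Y)}{4\eta^2}-\Lambda-\frac{4c}Y\Bigr)v=0 .
\end{equation}
For $|Y|\ge1$ its coefficients are continuous in $a$ up to $a=1$. Hence so is the monodromy along $|Y|=1$. At $a=1$ the only finite singularity is $Y=0$, with exponents $-1/2\pm i\delta$. Consequently $\tau\to\tau_*\coloneqq\cosh2\pi\delta$.

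Let $\tilde v_\pm\sim Y^{-1\pm i\eta}e^{\pm iY/(2\eta)}$ be the canonical solutions of \eqref{eq:scaled}. The normal form of \eqref{eq:scaled} has potential $1/(4\eta^2)+1/Y+\mathcal O(Y^{-2})$, uniformly in $a$. The usual Volterra equation at infinity then shows that the Cauchy data of $\tilde v_\pm$ at $Y=1$ are also continuous up to $a=1$. Write
\[
\Mon\tilde v_+=h\tilde v_++\tilde\beta\tilde v_-,\qquad v=2\Re(\widetilde F\tilde v_+),\qquad\text{so that}\qquad \beta=\tilde\beta\,\widetilde F^2/|\widetilde F|^2 .
\]
Then $\tilde\beta$ has a limit $\tilde\beta_*$, with $|\tilde\beta_*|^2=1+2\tau_*h+h^2$. Choose $F_*$ of modulus $1$ such that $\tilde\beta_*F_*^2=-|\tilde\beta_*|$. Let $\mathcal L\subset\mathbb R^2$ be the line spanned by the Cauchy data at $Y=1$ of the solution $2\Re(F_*\tilde v_+)$ of the limiting equation.

For $y>0$, the potential in \eqref{eq:V} satisfies $V\ge4\omega^2-L-8/y$, and $4\omega^2-L\to\delta^2>4$. Thus $V\ge3$ for $y\ge8$ when $a$ is close to $1$. By Sturm's comparison theorem, the number of zeros of $v$ in $0<y<1/c$ tends to infinity as $a\to1$. The Pr\"ufer angle of $v$ at $Y=1$ is therefore a continuous function of $a$ that tends to infinity. Hence there is a sequence $a_n\to1$ for which the Cauchy data of $v$ at $Y=1$ lie on $\mathcal L$.

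Along this sequence $\widetilde F^2/|\widetilde F|^2\to F_*^2$, and so $\beta\to-|\tilde\beta_*|$. By \eqref{eq:formula} and \eqref{eq:mono},
\[
\frac Z{1+Z}\longrightarrow\bigl(1-he^{4\pi}\bigr)\,\frac{\tau_*+h+\sqrt{1+2\tau_*h+h^2}}{\cosh4\pi+\tau_*}.
\]
As $\eta\to\infty$ we have $h\to0$, and the right-hand side tends to
\[
\frac{\tau_*+1}{\cosh4\pi+\tau_*}=\frac{Z_*}{1+Z_*}.
\]
This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
We do not claim that the constant $1$ in Theorem \ref{thm:other} is optimal. We have also not treated the exactly extremal metric $a=1$, or scalar and electromagnetic waves, for which the numerical maxima are about $0.4\%$ and $4.4\%$ \cite{BCP}.
\end{remark}

\section{Consequences}\label{sec:cons}

\subsection{Nearly optimal modes}

The proof also shows where a large gain can occur.

\begin{corollary}\label{cor:near}
If $Z\ge5/4$, then $\ell=m=2$, $\omega>2/3$ and $a>12/13$. Along any sequence of modes with $Z\to Z_*$, we have $a\to1$, $\omega\to1$ and $(m\Omega-\omega)/T\to\infty$.
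\end{corollary}

\begin{proof}
If $Z\ge5/4$, then Theorem \ref{thm:other}, Proposition \ref{prop:barrier} and \eqref{eq:formula} give $\ell=m=2$ and $L<4\omega^2$. As we saw, this implies $\omega>2/3$. Hence $\Omega>1/3$, that is, $a>12/13$. Since $(1-j)(1+h)<1$, \eqref{eq:formula} and \eqref{eq:Phi} give $Z<\Phi(\omega)$. The function $\Phi$ is strictly increasing, so $Z\to Z_*$ forces $\omega\to1$, and then $a\to1$ because $\omega<2\Omega$. Finally, $\xi\to-\infty$ by \eqref{eq:main}.
\end{proof}

\subsection{Wave packets}

The energy fluxes of \cite{TP} are additive over modes. A superposition with incident spectral energy densities $\mathcal E_{\ell m}(\omega)\ge0$ thus has incident and reflected energies
\[
E_{\rm in}=\sum_{\ell,m}\int_0^\infty\mathcal E_{\ell m}\,d\omega,\qquad
E_{\rm out}=\sum_{\ell,m}\int_0^\infty(1+Z_{\ell m})\,\mathcal E_{\ell m}\,d\omega .
\]

\begin{corollary}\label{cor:packet}
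If $0\le a<1$ and $0<E_{\rm in}<\infty$, then $E_{\rm out}<(1+Z_*)E_{\rm in}$. No smaller constant works for all $a$.
\end{corollary}

\begin{proof}
The inequality follows from \eqref{eq:main}, since $Z\le0$ outside the superradiant range. For optimality, concentrate $\mathcal E_{22}$ near a frequency provided by Section \ref{sec:sharp} and use the continuity of $Z_{22}$ in $\omega$.
\end{proof}

\subsection{Graviton emission}

By Hawking's formula \cite{Haw}, the mean number of quanta emitted in a mode of given polarization is $n_{\ell m}(a,\omega)=Z_{\ell m}(a,\omega)/(1-e^{2\pi\xi})$. The denominator vanishes at the threshold $\omega=m\Omega$, but the same factor appears in our bounds.

\begin{corollary}\label{cor:hawking}
In every superradiant mode $n_{\ell m}(a,\omega)<Z_*$, and $Z_*$ is the smallest constant with this property. If $(\ell,m)\ne(2,2)$, then $n_{\ell m}(a,\omega)<1$.
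\end{corollary}

\begin{proof}
The bounds restate \eqref{eq:main} and Theorem \ref{thm:other}. Optimality follows from \eqref{eq:sup}, because $n_{\ell m}>Z_{\ell m}$.
\end{proof}

\end{document}
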